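\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

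\begin{document}
\title[Diophantine rank stability via finite differences]{Diophantine rank stability via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\Q$ be a modular abelian variety with $L(A,1)\neq0$. Fischer and Nordentoft proved that $A(F)$ is finite for many extensions $F/\Q$ with prescribed abelian Galois group $G$, provided that $|G|$ has no small prime factors. We give a short proof of their theorem, with the same count of fields. A finite difference argument replaces the structure theory of horizontal $p$-adic measures, and the construction of a single Galois element replaces the estimates for the number of unipotent elements in Galois images. For a product of elliptic curves, the resulting condition on $|G|$ no longer depends on the number of factors.
\end{abstract}
\maketitle

\section{Introduction}

Given an abelian variety $A/\Q$, the problem of \emph{Diophantine rank stability} is to find number fields $F$ of a prescribed type for which $A(F)$ and $A(\Q)$ have the same rank. It is a variant of the Diophantine stability problem of Mazur and Rubin \cite{MR}. We consider the case where $A$ is \emph{modular}, that is, a quotient of some $J_1(N)$, and has \emph{analytic rank $0$}, that is, $L(A,1)\neq 0$. For a non-trivial finite abelian group $G$, put
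\[
\mathcal F_G(X):=\{F/\Q \text{ Galois}\mid \Gal(F/\Q)\cong G,\ |\disc F|\le X\},
\qquad a(G):=\frac{p}{|G|(p-1)},
\]
where $p$ is the least prime factor of $|G|$. By Wright \cite{Wright}, the size of $\mathcal F_G(X)$ is of order $X^{a(G)}$ times a power of $\log X$. Our purpose is to give a short proof of the following result.

\begin{theorem}\label{thm:main}
Let $A/\Q$ be a modular abelian variety of analytic rank $0$. There is a constant $p_0(A)$ with the following property. If $G$ is a non-trivial finite abelian group and every prime factor of $|G|$ is at least $p_0(A)$, then for some $\kappa<1$,
\begin{equation}\label{eq:main}
|\{F\in\mathcal F_G(X)\mid A(F)\text{ \rm is finite}\}|\gg \frac{X^{a(G)}}{(\log X)^{\kappa}},\qquad X\to\infty .
\end{equation}
If $A=E_1\times\cdots\times E_n$ is a product of elliptic curves over $\Q$, one can take $p_0(A)=167$. If all the $E_i$ are semi-stable, one can take $p_0(A)=11$.
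\end{theorem}

This theorem is due to Fischer and Nordentoft \cite[Theorem 1.1]{FN}, who have $\max\{167,3n+2\}$ and $\max\{11,n+1\}$ in place of $167$ and $11$. With one further paragraph, taken in substance from their paper, we also recover \cite[Corollary 1.2]{FN}.

\begin{corollary}\label{cor:two}
Let $A=E_1\times E_2$, where $E_1,E_2/\Q$ are elliptic curves of analytic rank $0$. Then \eqref{eq:main} holds for some $\kappa<1$ whenever $E_1[p]$ and $E_2[p]$ are irreducible for all $p$ dividing $|G|$.
\end{corollary}

\subsection{Non-vanishing of $L$-functions}
By a theorem of Kato \cite{Kato}, it suffices to produce fields $F$ such that $L(A,\psi,1)\ne0$ for every character $\psi$ of $\Gal(F/\Q)$. For one elliptic curve and $G=\Z/p$, Fearnley, Kisilevsky and Kuwata \cite{FKK} did this by a congruence between twisted and untwisted $L$-values. Their method needs the algebraic part of the untwisted value to be a $p$-adic unit. Kriz and Nordentoft \cite{KN} removed this restriction. They interpolate the twists by a measure, the \emph{horizontal $p$-adic $L$-function}, and use a discrete maximum modulus principle to prove a structure theorem for the zeroes of such measures. The proof in \cite{FN}, which is the only earlier proof of Theorem \ref{thm:main} that we know, builds on that structure theorem. The papers \cite{KN,FN} also treat forms of higher weight, which we do not discuss.

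\subsection{Proof strategy}
We keep the outline of \cite{FN}. The field $F$ is built one cyclic factor at a time, with the least prime last. It ramifies only at \emph{orderly} primes, and all powers of a character are handled together by multiplying their $L$-values. The simplifications are in the two steps that carry the weight.

The first step is to propagate non-vanishing from the trivial character to many characters $\chi$ of $p$-power order. Normalized as in \cite{KN}, the product of $L$-values is a sum $\sum_u c_u\chi(u)$ with coefficients in a fixed finitely generated module. Each finite difference in $\chi$ introduces factors $\zeta-1$, where $\zeta$ is a root of unity of $p$-power order. So, modulo a power of a prime above $p$, some iterated difference is a non-zero constant, and this forces non-vanishing on every coset of a finite group (Lemma \ref{lem:diff}). The only facts about $L$-values that we need are three classical properties of modular symbols, which are proved in Section \ref{sec:symbols}. Iwasawa algebras, algebraicity of periods and Kloosterman twists do not appear, and the final count needs no Tauberian theorem.

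Finite differences are a standard tool around the Chevalley--Warning theorem; see Aichinger and Moosbauer \cite{AM}. For $p=2$, polynomial congruences among the character values of a group ring element are also used to transfer non-vanishing by Burungale and Tian \cite{BT}.

\subsubsection{On the existence of orderly primes}
The second step is to find primes that are orderly for several newforms at once. We call $p$ \emph{admissible} if there are enough of them (Definition \ref{def:orderly}).

\begin{theorem}\label{thm:orderly}
Let $f_1,\dots,f_n$ be newforms of weight $2$.
\begin{enumerate}[(i)]
\item All sufficiently large primes are admissible for $f_1,\dots,f_n$.
\item If the $f_i$ belong to elliptic curves over $\Q$, every $p>37$ other than $43,67,163$ is admissible.
\item If these curves are semi-stable, every $p\ge11$ is admissible.
\end{enumerate}
\end{theorem}

As observed in \cite{FN}, one needs an element of the commutator subgroup of $\Gal(\overline\Q/\Q)$ that is unipotent in none of the mod $p$ representations. There it is found by a union bound, after estimating the proportion of unipotent elements separately for CM forms, non-CM forms and each possible image for an elliptic curve. We construct the element instead. The commutator of complex conjugation with an inertia element at $p$ works for all dihedral representations simultaneously, and Goursat's argument corrects it at the others. This gives all three parts together, and it is the reason why $n$ disappears from the bounds. The deep inputs, namely Kato's theorem and the known results on the Galois image of a \emph{single} newform, are also inputs of \cite{FN}.

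\section{Orderly primes}\label{sec:orderly}

\subsection{Definitions and first properties}
We take $\overline\Q\subset\CC$, write $G_K=\Gal(\overline\Q/K)$, and fix for each prime $p$ a prime $\pp$ of $\overline\Z$ above it. The letter $q$ always denotes a power of $p$ with $q>1$. By an \emph{eigenform of level $N$} we mean a cusp form
\[
f(z)=\sum_{\nu\ge1}a_\nu(f)e^{2\pi i\nu z}\in S_2(\Gamma_0(N),\eps_f),\qquad a_1(f)=1,
\]
such that $T_\ell f=a_\ell(f)f$ for all primes $\ell\nmid N$. Dirichlet characters are taken to be primitive, and $L(f,\chi,s)$ is the continuation of $\sum_\nu a_\nu(f)\chi(\nu)\nu^{-s}$. Throughout, $f_1,\dots,f_n$ are newforms of weight $2$, regarded as eigenforms of level $N$, the least common multiple of their levels.

\begin{definition}\label{def:orderly}
A prime $\ell$ is \emph{$q$-orderly} for an eigenform $f$ of level $N$ if
\[
\ell\nmid N,\qquad \ell\equiv1\bmod q,\qquad \eps_f(\ell)=1,\qquad a_\ell(f)\not\equiv2\bmod\pp .
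\]
The prime $p$ is \emph{admissible} for $f_1,\dots,f_n$ if, for every $q$ and every $m\geq1$ coprime to $N$, the primes $\ell\equiv1\bmod m$ that are $q$-orderly for all the $f_i$ have positive natural density.
\end{definition}

These are the orderly primes of \cite{KN,FN}, with the extra condition $\eps_f(\ell)=1$. Let $\rho_i:G_\Q\to\GL_2(\overline\F_p)$ be the semisimple mod $\pp$ representation of $f_i$. It is unramified at $\ell\nmid Np$, where Frobenius has trace $a_\ell(f_i)\bmod\pp$. Its determinant is $\eps_{f_i}\omega$, where $\omega$ is the mod $p$ cyclotomic character. The following criterion is essentially \cite[Proposition 2.2]{FN}.

\begin{lemma}\label{lem:cheb}
Suppose that the commutator subgroup of $G_\Q$ contains an element $\tau$ such that no $\rho_i(\tau)$ is unipotent. Then $p$ is admissible.
\end{lemma}

\begin{proof}
For $\ell\nmid qmN$, the conditions of Definition \ref{def:orderly} depend only on the Frobenius class of $\ell$ in the field cut out by the $\rho_i$ and $\mu_{qmN}$. The class of $\tau$ satisfies them: $\tau$ fixes all roots of unity, and a non-unipotent matrix of determinant $1$ has trace different from $2$. Now apply the Chebotarev density theorem.
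\end{proof}

\subsection{Simultaneous orderly primes}
We call a representation $\rho:G_\Q\to\GL_2(\overline\F_p)$
\begin{itemize}
\item \emph{large} if its image contains a conjugate of $\SL_2(\F_p)$;
\item \emph{dihedral} if $\det\rho=\omega$ on inertia at $p$, and there is an imaginary quadratic field $K$, unramified at $p$, such that in some basis $\rho$ is diagonal on $G_K$ and antidiagonal outside $G_K$.
\end{itemize}
By Dickson's theorem \cite[Theorem 2.47(b)]{DDT}, a non-solvable finite subgroup of $\PGL_2(\overline\F_p)$ is isomorphic to $A_5$, or conjugate to $\PSL_2(k)$ or $\PGL_2(k)$ for a finite field $k$. Hence, for $p\ge7$, the projective image of a large representation has a non-abelian simple derived subgroup.

\begin{proposition}\label{prop:tau}
If $p\ge7$ and each $\rho_i$ is large or dihedral, then $p$ is admissible.
\end{proposition}

\begin{proof}
Let $c$ be a complex conjugation, and let $t$ be an inertia element at $p$ such that $\omega(t)$ is not a square in $\F_p^\times$. Put $\tau_0=tct^{-1}c^{-1}$.

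Suppose that $\rho_i$ is dihedral. Then $\rho_i(c)$ is antidiagonal and $\rho_i(t)=\diag(x,y)$ is diagonal. The image has order prime to $p$, so $\rho_i$ is tamely ramified at $p$, and a Frobenius element conjugates $\rho_i(t)$ to $\rho_i(t)^p$. If $x=y$, this gives $x\in\F_p$, and then $\omega(t)=x^2$ is a square. Hence $x\ne y$, and
\[
\rho_i(\tau_0)=\diag(x/y,\,y/x)
\]
is not unipotent.

Let $\Delta$ be the derived subgroup of the image of $\rho_1\oplus\dots\oplus\rho_n$, and view $\tau_0$ in $\Delta$. The dihedral $\rho_i$ are diagonal on $\Delta$, hence trivial on its derived subgroup $\Delta'$. We may therefore replace $\tau_0$ by any element of $\tau_0\Delta'$.

Let $B_1,\dots,B_s$ be the \emph{distinct} kernels of the maps $\Delta\to\PGL_2(\overline\F_p)$ given by the large $\rho_i$. Each $\Delta/B_k$ is non-abelian simple, so $\Delta'$ and every $B_j$ with $j\ne k$ surject onto it. If two normal subgroups surject onto a perfect quotient, then so does their intersection, because it contains their commutator. Thus $\Delta'\cap\bigcap_{j\ne k}B_j$ surjects onto $\Delta/B_k$ for each $k$, and so $\Delta'$ surjects onto $\prod_k\Delta/B_k$. No $\Delta/B_k$ is a $p$-group. We can therefore choose $\tau\in\tau_0\Delta'$ whose image in each $\Delta/B_k$ has prime order different from $p$. Since unipotent matrices have $p$-power order, no $\rho_i(\tau)$ is unipotent, and Lemma \ref{lem:cheb} applies.
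\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orderly}]
We check that each $\rho_i$ is large or dihedral.

(i) If $f_i$ has no complex multiplication, then $\rho_i$ is large for all sufficiently large $p$, by Ribet \cite[Theorem 3.1]{Ribet85}. If $f_i$ has complex multiplication by the imaginary quadratic field $K$, then for odd $p$ the representation $\rho_i$ is induced from a character of $G_K$ \cite[\S4]{Ribet77}. So it is dihedral once $p\nmid 2N\disc K$.

(ii) Here $\det\rho_i=\omega$ for every $p$. If the curve has complex multiplication by $K$, then $K$ has class number one, so $-\disc K\in\{3,4,7,8,11,19,43,67,163\}$. Thus $K$ is unramified at $p$ and $\rho_i$ is dihedral. For a curve without complex multiplication and $p>37$, results of Serre, Mazur and Bilu--Parent--Rebolledo show that the image is $\GL_2(\F_p)$ or lies in the normalizer of a non-split Cartan subgroup. In the second case the preimage of the Cartan subgroup is $G_K$, with $K$ imaginary quadratic and unramified at $p$. For these statements see \cite[Proposition 2.1, Lemmas 2.2(i) and 2.4]{Zywina}. Diagonalizing the Cartan subgroup over $\overline\F_p$ shows that $\rho_i$ is then dihedral.

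(iii) The image is $\GL_2(\F_p)$ for all $p\ge11$, by Mazur \cite[Theorem 4]{Mazur}.
\end{proof}

\section{Character zeroes via finite differences}

Let $R\subset\CC$ be the localization at $\pp$ of the ring of integers of a number field containing $\mu_q$, and let $\mm$ be its maximal ideal. Note that $\zeta-1\in\mm$ for all $\zeta\in\mu_q$. Let $U$ be an abelian group and let $\cX$ be a group of homomorphisms $U\to\mu_q$.

\begin{definition}
A function $\Phi:\cX\to\CC$ is \emph{$\pp$-bounded} if there is a finitely generated $R$-module $M\subset\CC$ such that, on each finite subset of $\cX$, we can write $\Phi$ as a finite sum
\begin{equation}\label{eq:bounded}
\Phi(\chi)=\sum_{u\in U}c_u\,\chi(u),\qquad c_u\in M .
\end{equation}
\end{definition}

The coefficients may depend on the finite subset, but $M$ may not. A product of two $\pp$-bounded functions is $\pp$-bounded, using the product of the two modules. If $\Phi$ is $\pp$-bounded then so is $\chi\mapsto\Phi(\chi^j)$, since $\chi^j(u)=\chi(u^j)$. The next lemma is the non-vanishing part of the structure theorems in \cite[Section 2]{KN} and \cite[Section 3]{FN}, with a direct proof.

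\begin{lemma}\label{lem:diff}
Let $\Phi$ be $\pp$-bounded and not identically zero. Then there is a finite subgroup $H\le\cX$ such that every coset of $H$ contains a character $\chi$ with $\Phi(\chi)\ne0$.
\end{lemma}

\begin{proof}
Since $M$ is finitely generated, $\bigcap_k\mm^kM=0$. Fix $k$ such that $\Phi$ is not identically zero modulo $\mm^kM$. For $\eta\in\cX$ put $\partial_\eta\Phi(\chi)=\Phi(\chi\eta)-\Phi(\chi)$. Using \eqref{eq:bounded} on the finite group generated by $\chi,\eta_1,\dots,\eta_r$, we get
\[
\partial_{\eta_1}\cdots\partial_{\eta_r}\Phi(\chi)=\sum_u c_u\,\chi(u)\prod_{i=1}^r(\eta_i(u)-1)\in\mm^rM .
\]
So there is a largest $r\ge0$ for which some $\Psi=\partial_{\eta_1}\cdots\partial_{\eta_r}\Phi$ is not identically zero modulo $\mm^kM$. By maximality, $\Psi$ is constant modulo $\mm^kM$, and therefore it vanishes nowhere. But $\Psi(\chi)$ is a signed sum of values of $\Phi$ on $\chi H$, where $H=\langle\eta_1,\dots,\eta_r\rangle$.
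\end{proof}

\section{Twisted $L$-values via modular symbols}\label{sec:symbols}

Let $f$ be an eigenform of level $N$, let $\cP$ be a set of $q$-orderly primes for $f$, and take $R$ large enough to contain $a_\ell(f)$ for all $\ell\in\cP$. Put
\[
U=\prod_{\ell\in\cP}\F_\ell^\times/(\F_\ell^\times)^q .
\]
Let $\cX$ be the group of Dirichlet characters $\chi$ with $\chi^q=1$ whose conductor is a product of distinct primes of $\cP$. We view them as characters of $U$. For $\ell\in\cP$, let $\sigma_\ell\in U$ have component $1$ at $\ell$ and component $\ell$ elsewhere, so that $\chi(\sigma_\ell)=\chi(\ell)$ if $\ell\nmid\cond\chi$. The number
\[
e_\ell(\chi):=a_\ell(f)-\chi(\sigma_\ell)-\chi(\sigma_\ell)^{-1}\equiv a_\ell(f)-2\bmod\mm
\]
is a unit of $R$. Writing $g(\overline\chi)\neq0$ for the Gauss sum, we define
\[
\Phi_f(\chi):=g(\overline\chi)\,L(f,\chi,1)\prod_{\ell\mid\cond\chi}e_\ell(\chi)^{-1}.
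\]
Up to normalization, these are the values of the horizontal $p$-adic L-function of \cite{KN}.

\begin{lemma}\label{lem:symbols}
The function $\Phi_f$ is $\pp$-bounded.
\end{lemma}

\begin{proof}
For $r\in\Q/\Z$ put $\lambda(r)=-2\pi i\int_r^{i\infty}f(z)\,dz$, and let $M$ be the $R$-module spanned by these numbers. It is finitely generated by Manin's trick \cite{Manin}: the continued fraction of $r$ breaks the path into paths from $\gamma0$ to $\gamma\infty$ with $\gamma\in\SL_2(\Z)$, and the integral over such a path depends only on the coset $\Gamma_1(N)\gamma$.

Let $Q$ be a product of distinct primes of $\cP$. For $\chi\in\cX$ of conductor dividing $Q$, put
\[
\theta_Q(\chi)=\sum_{a\in(\Z/Q)^\times}\chi(a)^{-1}\lambda(a/Q).
\]
If $Q=\cond\chi$, then $\sum_a\overline\chi(a)f(z+a/Q)=g(\overline\chi)\sum_\nu\chi(\nu)a_\nu(f)e^{2\pi i\nu z}$. Integrating from $0$ to $i\infty$ gives Birch's formula $\theta_Q(\chi)=g(\overline\chi)L(f,\chi,1)$.

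Next let $Q$ be arbitrary again, and let $\ell\in\cP$ with $\ell\nmid Q$. Since $\eps_f(\ell)=1$, integrating $T_\ell f=a_\ell(f)f$ gives
\[
a_\ell(f)\,\lambda\Big(\frac aQ\Big)=\lambda\Big(\frac{\ell a}Q\Big)+\sum_{b\bmod\ell}\lambda\Big(\frac{a+bQ}{Q\ell}\Big).
\]
The numerators $a+bQ$ run through the lifts of $a$ modulo $Q\ell$. Exactly one is divisible by $\ell$, and it contributes $\lambda(a'/Q)$, where $\ell a'\equiv a\bmod Q$. Multiplying by $\chi(a)^{-1}$ and summing over $a$, we obtain the norm relation $\theta_{Q\ell}(\chi)=e_\ell(\chi)\theta_Q(\chi)$ of Mazur and Tate \cite{MT}. Hence
\begin{equation}\label{eq:level}
\Phi_f(\chi)=\theta_Q(\chi)\prod_{\ell\mid Q}e_\ell(\chi)^{-1}\qquad\text{whenever }\cond\chi\mid Q .
\end{equation}

The group ring $R[\langle\sigma_\ell\rangle]$ is local, because $\sigma_\ell$ has $p$-power order. Its element $a_\ell(f)-[\sigma_\ell]-[\sigma_\ell^{-1}]$ has augmentation in $R^\times$ and is therefore invertible. So $e_\ell(\chi)^{-1}$ is an $R$-linear combination of the $\chi(\sigma_\ell^j)$, with coefficients independent of $\chi$. Thus \eqref{eq:level} has the form \eqref{eq:bounded}. This proves the lemma, since the conductors of finitely many characters in $\cX$ divide a common $Q$.
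\end{proof}

\begin{corollary}\label{cor:coset}
Let $\mathcal E$ be a finite set of eigenforms $f$ with $L(f,1)\ne0$, and suppose that the primes of $\cP$ are $q$-orderly for all of them. Then there is a finite subgroup $H\le\cX$, every coset of which contains a character $\chi$ with $L(f,\chi^j,1)\ne0$ for all $f\in\mathcal E$ and $j\in\Z$.
\end{corollary}

\begin{proof}
Choose one $R$ for all $f\in\mathcal E$. The function $\chi\mapsto\prod_{f\in\mathcal E}\prod_{j=1}^q\Phi_f(\chi^j)$ is $\pp$-bounded and is non-zero at the trivial character. Apply Lemma \ref{lem:diff}.
\end{proof}

\section{Applications to non-vanishing}

We need a standard lower bound, whose elementary proof we include.

\begin{lemma}\label{lem:count}
Let $\cP'$ be a set of primes of natural density $\delta>0$, and let $\mathcal D$ be the set of square-free products of primes of $\cP'$. Then $\mathcal D$ has at least $Y(\log Y)^{\delta-1-o(1)}$ elements up to $Y$.
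\end{lemma}

\begin{proof}
Put $Z=Y^{1/3}$. The products $d\ell$ with $d\in\mathcal D$, $\ell\in\cP'$ and $d\le Z<\ell\le Y/d$ are distinct elements of $\mathcal D$, and each $d$ allows $\gg Y/(d\log Y)$ choices of $\ell$. Moreover,
\[
\sum_{d\in\mathcal D,\ d\le Z}\frac1d\ \ge\ \Big(\sum_{\substack{\nu\le Z\\ \text{square-free}}}\frac1\nu\Big)\prod_{\ell\le Z,\ \ell\notin\cP'}\Big(1+\frac1\ell\Big)^{-1}=(\log Z)^{\delta+o(1)},
\]
because $\sum_{\ell\le Z,\,\ell\notin\cP'}1/\ell=(1-\delta+o(1))\log\log Z$ by partial summation.
\end{proof}

Call an abelian number field $F$ \emph{good} if its conductor is coprime to $N$ and $L(f_i,\psi,1)\ne0$ for all $i$ and all characters $\psi$ of $\Gal(F/\Q)$.

\begin{theorem}\label{thm:good}
Suppose that $L(f_i,1)\ne0$ for all $i$. Let $G$ be a non-trivial finite abelian group such that every prime factor of $|G|$ is admissible. Then, for some $\kappa<1$, the number of good fields in $\mathcal F_G(X)$ is $\gg X^{a(G)}/(\log X)^\kappa$.
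\end{theorem}

\begin{proof}
Write $G\cong G_0\times\Z/q$, where $q$ is a power of the least prime factor $p$ of $|G|$. By induction on $|G|$ there is a good field $F_0$ with Galois group $G_0$; if $G_0$ is trivial we take $F_0=\Q$. Let $m$ be its conductor. The set $\cP$ of primes $\ell\equiv1\bmod m$ that are $q$-orderly for all the $f_i$ has density $\delta>0$.

For each character $\psi$ of $\Gal(F_0/\Q)$, the twist $\sum_\nu\psi(\nu)a_\nu(f_i)e^{2\pi i\nu z}$ is an eigenform of level $Nm^2$ and character $\eps_{f_i}\psi^2$ \cite[Proposition 3.64]{Shimura}. Its central value is non-zero because $F_0$ is good. Every $\ell\in\cP$ is $q$-orderly for it, because $\psi(\ell)=1$. Let $H\le\cX$ be the subgroup that Corollary \ref{cor:coset} provides for the set of all these twists.

Fix $\eta\in\cX$ of order $q$ whose conductor is a prime dividing the conductor of no element of $H$. Let $C$ be the least common multiple of $m$, $\cond\eta$ and the conductors of the elements of $H$. Put $\cP'=\{\ell\in\cP\mid\ell\nmid C\}$, and let $\mathcal D$ be as in Lemma \ref{lem:count}. For each $D\in\mathcal D$, choose $\xi_D\in\cX$ of conductor $D$ with $\xi_D^p=1$. Since conductors in $\cX$ are coprime to $m$, the corollary gives $\chi\in\eta\xi_DH$ such that
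\[
L(f_i,\psi\chi^j,1)\ne0\qquad\text{for all }i,\ \psi,\ j .
\]
The component of $\chi$ at the prime $\cond\eta$ is $\eta$, so $\chi$ has order $q$. Its conductor is coprime to $mN$. Hence the characters $\psi\chi^j$ form a group isomorphic to $G$, and they cut out a good field $F_D$ with Galois group $G$. The fields $F_D$ are distinct, since $D$ is the product of the primes of $\cP'$ that ramify in $F_D$.

The conductor of $\psi\chi^j$ divides $CD$, and it divides $C$ if $p\mid j$. There are $|G|(1-1/p)=1/a(G)$ characters with $p\nmid j$. The conductor-discriminant formula therefore gives
\[
|\disc F_D|\le C^{|G|}D^{1/a(G)} .
\]
Lemma \ref{lem:count} with $Y=(X/C^{|G|})^{a(G)}$ now proves the theorem for any $\kappa\in(1-\delta,1)$.
\end{proof}

\section{Arithmetic applications}

A modular abelian variety $A$ is isogenous to a product of abelian varieties attached to newforms of weight $2$. Let $f_1,\dots,f_n$ list these newforms together with their Galois conjugates, with multiplicity. By the theorems of Eichler--Shimura and Carayol \cite{Shimura,Carayol},
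\begin{equation}\label{eq:factor}
L(A,\psi,s)=\prod_{i=1}^nL(f_i,\psi,s)
\end{equation}
for every Dirichlet character $\psi$ of conductor coprime to $N$. For $A=E_1\times\dots\times E_n$, the $f_i$ are the newforms attached to the $E_i$ by the modularity theorem.

\begin{theorem}[Kato {\cite[Corollary 14.3]{Kato}}]\label{thm:kato}
Let $A/\Q$ be a modular abelian variety, let $F/\Q$ be a finite abelian extension, and let $\psi$ be a character of $\Gal(F/\Q)$. If $L(A,\psi,1)\ne0$, then the $\psi$-part of $A(F)$ is finite.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:factor}, $L(f_i,1)\ne0$ for all $i$. If $F$ is good, then \eqref{eq:factor} and Theorem \ref{thm:kato} give $A(F)\otimes\CC=0$, so $A(F)$ is finite by the Mordell--Weil theorem. By Theorem \ref{thm:good}, the bound \eqref{eq:main} therefore holds whenever all prime factors of $|G|$ are admissible. Theorem \ref{thm:orderly} gives the existence of $p_0(A)$ and its two explicit values.
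\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
It suffices to show that $p$ is admissible when $E_1[p]$ and $E_2[p]$ are irreducible. We argue as in \cite[Section 2]{FN}. Given $q$ and $m$ as in Definition \ref{def:orderly}, let $\Gamma=G_{\Q(\mu_{qm})}$.

Suppose that $\rho_i(\Gamma)$ is a $p$-group. Then $E_i[p]^\Gamma$ is a non-zero $G_\Q$-submodule, so $\Q(E_i[p])\subset\Q(\mu_{qm})$ and the image of $\rho_i$ is abelian. If $p$ is odd, the image then preserves the eigenlines of complex conjugation. If $p=2$, then $(m,N)=1$ shows that the abelian field $\Q(E_i[2])$ is unramified at all odd primes, so the image is a $2$-group and fixes a non-zero vector. Both conclusions contradict irreducibility.

Hence, for $i=1,2$, the group $(\rho_1\oplus\rho_2)(\Gamma)\subset\SL_2(\F_p)^2$ contains an element $x_i$ of order prime to $p$ whose $i$th component is non-trivial. One of $x_1$, $x_2$, $x_1x_2$ has both components non-trivial and of order prime to $p$, hence of trace different from $2$. As $\eps_{f_1}$ and $\eps_{f_2}$ are trivial, the Chebotarev density theorem shows that $p$ is admissible.
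\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E.~Aichinger and J.~Moosbauer, \emph{Chevalley--Warning type results on abelian groups}, J. Algebra \textbf{569} (2021), 30--66.

\bibitem{BT} A.~Burungale and Y.~Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, arXiv:2611.11566.

\bibitem{Carayol} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 409--468.

\bibitem{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's Last Theorem}, in Current Developments in Mathematics 1995, International Press, 1--154.

\bibitem{FKK} J.~Fearnley, H.~Kisilevsky and M.~Kuwata, \emph{Vanishing and non-vanishing Dirichlet twists of $L$-functions of elliptic curves}, J. Lond. Math. Soc. (2) \textbf{86} (2012), 539--557.

\bibitem{FN} M.~Fischer and A.~C.~Nordentoft, \emph{Diophantine rank stability and non-vanishing of $L$-functions}, arXiv:2606.31646.

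\bibitem{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{KN} D.~Kriz and A.~C.~Nordentoft, \emph{Horizontal $p$-adic $L$-functions}, arXiv:2310.20678.

\bibitem{Manin} Yu.~I.~Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Diophantine stability}, with an appendix by M.~Larsen, Amer. J. Math. \textbf{140} (2018), 571--616.

\bibitem{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

\bibitem{Ribet77} K.~A.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, in Modular Functions of One Variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

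\bibitem{Ribet85} K.~A.~Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. \textbf{27} (1985), 185--194.

\bibitem{Shimura} G.~Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\bibitem{Wright} D.~J.~Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. (3) \textbf{58} (1989), 17--50.

\bibitem{Zywina} D.~Zywina, \emph{On the surjectivity of mod $\ell$ representations associated to elliptic curves}, Bull. Lond. Math. Soc. \textbf{54} (2022), 2404--2417. Numbering as in arXiv:1508.07661.

\end{thebibliography}
\end{document}
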